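\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\newcommand{\GP}{\textnormal{\textsc{GlobalProp}}\xspace}
\newcommand{\SUP}{\textnormal{\textsc{ScaledUserProp}}\xspace}
\newcommand{\PSP}{\mathrm{PSP}}
\newcommand{\ME}{\mathrm{ME}}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Hardness of Fraud Detection on Subscription Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study subscription platforms that divide revenue among artists in proportion to their streams. Ghosh, Neoh, Teh, and Tyrovolas showed that it is NP-hard to maximize the potentially suspicious profit of a group of artists under this rule. We prove the widest possible gap: it is NP-hard to tell whether no group has any suspicious profit, or an $\varepsilon$ fraction of the accounts earns some group a $1-\varepsilon$ fraction of the entire royalty pool. If the platform keeps a commission, no bound on the size of the group is needed. The proof constructs a quasi-random PCP of polynomial size. We also show that their alternative rule, \SUP, has the best worst-case fairness of all fraud-proof rules, and we characterize it axiomatically.
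\end{abstract}

\section{Introduction}
In 2024, US prosecutors accused a musician of collecting more than ten million dollars in royalties through a network of bot accounts. Ghosh et al.~\cite{GNTT} trace such schemes to the payment rule. Under the prevailing rule, \GP, all streams have the same price, so a sufficiently active account can direct more money to an artist than the account costs.

A platform can respond by auditing its payments or by changing its rule. Ghosh et al.\ studied both responses. For audits, they defined the \emph{potentially suspicious profit} ($\PSP$) of a group of artists, and proved that maximizing it over groups of bounded size is NP-hard. As a new rule they proposed \SUP, proved that it resists manipulation, and gave experimental evidence of its fairness.

Hardness of exact maximization need not trouble an auditor, who would be content to catch large frauds. We show that even the largest frauds are hard to distinguish from none.

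\subsection{Our Results}
In Section~\ref{sec:gp}, we prove our main result (Theorem~\ref{thm:main}). Suspicious profit always lies between zero and the royalty pool, and we show that it is NP-hard to distinguish the two ends of this interval. When the platform keeps a commission, the result also holds for groups of unrestricted size. Without a commission, the unrestricted zero-profit question is solvable in polynomial time.

In Section~\ref{sec:sup}, we turn the experimental case for \SUP into a theorem. For every vector of user activity levels, it minimizes worst-case envy, and every convex index of inequality in pay-per-stream, among all fraud-proof or bribery-proof rules. We also characterize it, and show that its failure of Pigou-Dalton consistency is unavoidable.

The proofs are in the appendix.

\subsection{Related Work}
The closest work is \cite{GNTT}, whose definitions we adopt. We know of no earlier strengthening of its hardness theorem. Yu~\cite{Yu} studies incentives for click fraud under \GP. Berganti\~nos and Moreno-Ternero~\cite{BM} relate streaming to claims problems, and our description of Sybil-proof rules (Lemma~\ref{lem:prices}) is a version of a theorem of Ju, Miyagawa, and Sakai~\cite{JMS} on such problems.

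Quasi-random PCPs were introduced by Khot~\cite{Khot}, whose construction has subexponential size. Reductions of subexponential size also give hardness for bipartite expansion~\cite{KS16} and densest $k$-subgraph~\cite{Man}. Recent preprints address NP-hardness of approximation for uniform sparsest cut~\cite{OAI} and densest $k$-subgraph~\cite{DkS}. We do not use their results.

Our construction draws on several known ideas. Its final Fourier step follows Khot. It also uses sum-checking~\cite{LFKN}, testing by local correction~\cite{RS,DELLM}, repetition with resampled questions~\cite{FK,BVY}, and a multiscale covering argument in the style of~\cite{OW}. The rank gap in Lemma~\ref{lem:rank} is known in substance~\cite{KS14,GRT}. The use of algebraic curves to obtain many functions that are affine along a well-mixing set of directions is an idea we recall from work of Mao on Cayley complexes~\cite{Mao}. We prove the versions we need. The only substantial results used without proof are the linearity test~\cite{BLR} and the construction of algebraic-geometry codes~\cite{GS,Shum}.

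\section{Model and Axioms}
An \emph{instance} $\I=(N,C,\mathbf w)$ has users $N=[n]$, artists $C=[m]$, and engagements $w_{ij}\ge0$. Each user has a positive \emph{total} $t_i=\sum_jw_{ij}$ and pays one unit. A fixed fraction $\alpha\in(0,1]$ of the fees forms the royalty pool. A \emph{rule} $\phi$ assigns payments $\phi_\I(j)\ge0$ with sum $\alpha n$, and we write $\phi_\I(U)=\sum_{j\in U}\phi_\I(j)$. Let $W_j=\sum_iw_{ij}$. We assume \emph{no free-ridership} throughout: $W_j=0$ implies $\phi_\I(j)=0$.

\begin{definition}[Manipulation axioms~\cite{GNTT}]
A rule is \emph{fraud-proof} if adding $s$ users never raises any $\phi_\I(U)$ by more than $s$. It is \emph{bribery-proof} if the same holds for changing the engagements of $s$ users. It is \emph{Sybil-proof} if the total payment of a group is unchanged when each user's engagement with the group is redistributed within it, possibly to newly added members.
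\end{definition}

\begin{definition}[Fairness axioms~\cite{GNTT}]
A rule is \emph{engagement monotone} if an artist's payment cannot fall when her engagements weakly rise and all others weakly fall. It is \emph{Pigou-Dalton consistent} if the payment of $j$ cannot fall when $(w_{ij},w_{lj})$ is replaced by $(w_{ij}-\delta,w_{lj}+\delta)$, where $0<2\delta\le w_{ij}-w_{lj}$.
\end{definition}

\section{\GP: The Limits of Fraud Detection}\label{sec:gp}
\GP pays artist $j$ the amount $\alpha nW_j/\sum_{j'}W_{j'}$.

\begin{definition}[Potentially suspicious profit~\cite{GNTT}]
Let $\phi$ be \GP, and let $\I-V$ be $\I$ without the users in $V$; nothing is paid if $V=N$. The \emph{profit} of $U\subseteq C$ from $V\subseteq N$ is $\phi_\I(U)-\phi_{\I-V}(U)-|V|$. Its maximum over $V$ is $\PSP(U)$.
\end{definition}

Clearly $0\le\PSP(U)\le\alpha n$, so the following gap is optimal.

\begin{theorem}\label{thm:main}
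Fix a rational $\alpha\in(0,1]$ and $\varepsilon>0$. Given an instance $\I$ and $k\le m$, it is NP-hard to distinguish the following cases.
\begin{enumerate}[(i)]
\item Some $U$ with $|U|\le k$ has profit at least $(1-\varepsilon)\alpha n$ from a set of at most $\varepsilon n$ users.
\item $\PSP(U)=0$ for every $U$ with $|U|\le k$.
\end{enumerate}
In case (ii) we may further require, for all $U\subseteq C$, that $\PSP(U)=0$ if $\alpha<1$, and that $\PSP(U)\le\varepsilon n$ if $\alpha=1$.
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, the maximum of $\PSP$ has no polynomial-time multiplicative approximation. Nor can it be estimated within $(\frac12-\varepsilon)\alpha n$, although error $\frac12\alpha n$ is achieved without reading the input. The exception for $\alpha=1$ is necessary.

\begin{proposition}\label{prop:one}
If $\alpha=1$, one can decide in polynomial time whether $\PSP(U)=0$ for all $U\subseteq C$.
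\end{proposition}

The proof of Theorem~\ref{thm:main} starts from a quasi-random PCP of polynomial size. It is essential that $R$ and $c$ below do not depend on $\nu$.

\begin{theorem}\label{thm:pcp}
There are an integer $R$ and a rational $c\in(0,1)$ such that the following is NP-hard for every $\nu>0$. Given a set $Y$ of even size and a multiset $E$ of tuples in $Y^R$, distinguish:
\begin{enumerate}[(i)]
\item for some $A\subseteq Y$ with $|A|=|Y|/2$, at least a $(1+c)2^{-R}$ fraction of $E$ lies in $A^R$;
\item for all $f_1,\dots,f_R:Y\to[0,1]$, we have $\E_{y\in E}\prod_jf_j(y_j)\le\prod_j\E_{y\in Y}f_j(y)+\nu$.
\end{enumerate}
\end{theorem}

We amplify this small gap into a statement about listening patterns. A \emph{probe system} consists of distributions $d_1,\dots,d_M$ on $C$ and a number $\rho\in(0,M]$. With $\mu$ the uniform distribution on $C$, the \emph{bias} of $U\subseteq C$ is
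\[
\beta(U)=\max_{S\subseteq[M]}\frac{\sum_{i\in S}(\mu(U)-d_i(U))}{|S|+\rho}.
\]

\begin{proposition}\label{prop:probe}
For every integer $g\ge4$, with $\sigma=1/g$, it is NP-hard to distinguish probe systems in which (i) some $U$ with $\mu(U)=1-\sigma$ has $\beta(U)\ge1-2\sigma$, from those in which (ii) every $U$ has $\beta(U)\le4\sigma^2$.
\end{proposition}

Finally, we add users with uniform tastes: many light ones, who supply the money, and a few heavy ones, whose fees offset any small bias.

\section{\SUP: The Fairest Alternative}\label{sec:sup}
Let $\gamma$ be the least solution of $\sum_i\min(\gamma t_i,1)=\alpha n$. \SUP pays $p_i^*=\min(\gamma,1/t_i)$ for each stream of user $i$. Ghosh et al.~\cite{GNTT} showed that it is fraud-proof, bribery-proof, Sybil-proof, and engagement monotone. They also showed that it agrees with \GP on \emph{balanced} instances, those with $\alpha n\max_it_i\le\sum_it_i$.

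For $W_j>0$, the \emph{pay-per-stream} of $j$ is $\phi_\I(j)/W_j$. The \emph{maximum envy} $\ME$ is the ratio of its largest value to its smallest. A convex $f:[0,\infty)\to\mathbb R$ defines the \emph{inequality index} $\sum_{j:W_j>0}W_jf(\phi_\I(j)/W_j)$.

\begin{theorem}\label{thm:fair}
Fix totals $t$. Among all rules that are fraud-proof or bribery-proof, \SUP minimizes the worst case, over instances with totals $t$, of $\ME$ and of every inequality index. The optimal value of $\ME$ is $\max(1,\gamma\max_it_i)$.
\end{theorem}

One cannot ask for optimality on every instance. Suppose that all users have engagements $(1,2)$, and then one switches to $(n+1,2)$. The user-proportional rule has $\ME=1$ before the switch, and the equal-split rule has $\ME=1$ after it; both are bribery-proof~\cite{GNTT}. A rule with $\ME=1$ on both instances moves $\alpha n/6$, so it is not bribery-proof for large $n$.

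\begin{theorem}\label{thm:unique}
Among rules that are fraud-proof or bribery-proof, \SUP is the only one that is Sybil-proof, is engagement monotone, and agrees with \GP on balanced instances.
\end{theorem}

\begin{theorem}\label{thm:pd}
A Sybil-proof and Pigou-Dalton consistent rule must be \GP, and is therefore neither fraud-proof nor bribery-proof.
\end{theorem}

\section{Conclusion}
Unless $\mathrm P=\mathrm{NP}$, efficient estimates of suspicious profit under \GP have no nontrivial worst-case guarantee. Fraud can instead be prevented, and \SUP does so at the least worst-case cost in fairness. Our hard instances are very large and have extreme differences in user activity. It would be useful to know what audits can achieve when those differences are bounded.

\begin{thebibliography}{99}\small
\bibitem{BVY} M. Bavarian, T. Vidick, and H. Yuen. Hardness amplification for entangled games via anchoring. STOC, 2017.
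\bibitem{BM} G. Berganti\~nos and J. D. Moreno-Ternero. Streaming problems as (multi-issue) claims problems. arXiv:2412.18628.
\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. JCSS, 1993.
\bibitem{DkS} Constant-factor hardness for densest $k$-subgraph from a weighted cut gap. arXiv:2612.14509.
\bibitem{DELLM} I. Dinur, S. Evra, R. Livne, A. Lubotzky, and S. Mozes. Locally testable codes with constant rate, distance, and locality. STOC, 2022.
\bibitem{FK} U. Feige and J. Kilian. Two-prover protocols: low error at affordable rates. SIAM J. Comput., 2000.
\bibitem{GS} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. J. Number Theory, 1996.
\bibitem{GNTT} A. Ghosh, T. Y. Neoh, N. Teh, and G. Tyrovolas. Fraud-proof revenue division on subscription platforms. ICML, 2025. arXiv:2511.04465.
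\bibitem{GRT} V. Guruswami, X. Ren, and S. Tang. Strong inapproximability for a promise rank problem. Preprint (cited from memory).
\bibitem{ILL} R. Impagliazzo, L. Levin, and M. Luby. Pseudo-random generation from one-way functions. STOC, 1989.
\bibitem{JMS} B.-G. Ju, E. Miyagawa, and T. Sakai. Non-manipulable division rules in claim problems and generalizations. J. Econ. Theory, 2007.
\bibitem{Khot} S. Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. SIAM J. Comput., 2006.
\bibitem{KS14} S. Khot and R. Saket. Hardness of coloring 2-colorable 12-uniform hypergraphs with $2^{(\log n)^{\Omega(1)}}$ colors. FOCS, 2014.
\bibitem{KS16} S. Khot and R. Saket. Hardness of bipartite expansion. ESA, 2016.
\bibitem{LFKN} C. Lund, L. Fortnow, H. Karloff, and N. Nisan. Algebraic methods for interactive proof systems. JACM, 1992.
\bibitem{Man} P. Manurangsi. Almost-polynomial ratio Almost-ETH-hardness of approximating densest $k$-subgraph. arXiv:1611.05991, revised version.
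\bibitem{Mao} S. Mao. Preprint on Cayley complexes of polynomial degree over $\F_2^n$ (cited from memory).
\bibitem{OAI} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, 2026.
\bibitem{OW} D. Ornstein and B. Weiss. The Shannon--McMillan--Breiman theorem for a class of amenable groups. Israel J. Math., 1983.
\bibitem{RS} R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with applications to program testing. SIAM J. Comput., 1996.
\bibitem{Shum} K. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, and V. Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound. IEEE Trans. Inf. Theory, 2001.
\bibitem{Yu} H. Yu. On click-fraud under pro-rata revenue sharing rule. arXiv:2601.09573.
\end{thebibliography}

\appendix
\section{Omitted Proofs from Section~\ref{sec:gp}}
We work backwards from the main theorem. Theorem~\ref{thm:pcp} is proved in Appendix~\ref{app:pcp}. Random choices are uniform and independent unless stated otherwise.

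\subsection{Proof of Theorem~\ref{thm:main}}
Apply Proposition~\ref{prop:probe} with $\sigma\le\varepsilon\alpha/23$, and also $\sigma\le1-\alpha$ if $\alpha<1$. Let $k=\lfloor(1-\sigma)m\rfloor$. Create $n=(g+10)M$ users:
\begin{itemize}
\item $M$ \emph{probes}, with engagement vectors $d_1,\dots,d_M$;
\item $gM$ \emph{light} users, each with vector $\frac{\rho}{gM}\mu$;
\item $9M$ \emph{heavy} users, each with vector $2gnM\mu$.
\end{itemize}
A common scaling makes all engagements integers without changing payments.

Fix $U$. After deleting $V$, let $S$ be the set of remaining probes and $T_V$ the remaining engagement. Put
\[
\Delta(V)=\frac{\alpha(n-|V|)}{T_V}\sum_{i\in S}(\mu(U)-d_i(U)),\qquad \Delta(N)=0.
\]
Then $\phi_{\I-V}(U)=\alpha(n-|V|)\mu(U)-\Delta(V)$, so the profit from $V$ is
\begin{equation}\label{eq:profit}
\Delta(V)-\Delta(\emptyset)-|V|(1-\alpha\mu(U)).
\end{equation}
If a heavy user remains, then $|\Delta(V)|\le\sigma/2$. Otherwise $\Delta(V)\le(g+1)M\beta(U)$. Indeed, if $S\ne\emptyset$ and $x$ light users remain, then
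\[
\frac{n-|V|}{T_V}=\frac{|S|+x}{|S|+x\rho/(gM)}\le\frac{|S|+gM}{|S|+\rho},
\]
since the middle expression is nondecreasing in $x$.

\paragraph{Case (i).} Let $S$ attain $\beta(U)\ge1-2\sigma$. Let $V$ consist of the heavy users and the probes outside $S$. Then $|V|\le10M\le\varepsilon n$, and \eqref{eq:profit} is at least
\[
\alpha gM(1-2\sigma)-\sigma/2-10M\ge\alpha n-23M\ge(1-\varepsilon)\alpha n.
\]

\paragraph{Case (ii).} Now $\Delta(V)\le8\sigma M$ for all $V$, so every profit is at most $9\sigma M\le\varepsilon n$. Suppose that $|U|\le k$ or $\alpha<1$, so that $1-\alpha\mu(U)\ge\sigma$. If $V\neq\emptyset$ and a heavy user remains, \eqref{eq:profit} is at most $\sigma-\sigma=0$. If none remains, it is at most $8\sigma M+\sigma/2-9\sigma M<0$. Hence $\PSP(U)=0$. \qed

\subsection{Proof of Proposition~\ref{prop:one}}
For $\alpha=1$, the profit equals $\phi_{\I-V}(C\setminus U)-\phi_\I(C\setminus U)$. Some profit is therefore positive exactly when deleting users can raise the payment of a single artist $j$. This is possible with $s\ge1$ users remaining exactly when the $s$ largest of the numbers $sw_{ij}-\phi_\I(j)t_i$ have positive sum. We check every pair $(j,s)$. \qed

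\subsection{Proof of Proposition~\ref{prop:probe}}
Put $\eta=\sigma^2$ and $\Lambda=\sigma^{-5}$. Choose constants in the following order:
\begin{itemize}
\item $\xi>0$ with $2^{3\xi R}<1+c$, and an integer $J$ with $(1-\eta/2)^{\eta J}\le\xi/3$;
\item an integer $b\ge2$ with $J/\sqrt b\le\xi/3$ and $(4\Lambda)^{1/b}\le2^\xi$;
\item a sufficiently large multiple $v$ of $b^J$, and then a sufficiently small $\nu$.
\end{itemize}
Take $(Y,E)$ from Theorem~\ref{thm:pcp}. The probes are the $M=|E|^v$ arrays with $v$ rows from $E$. Let $\vartheta=((1+c)2^{-R})^v$ and $\rho=\eta\vartheta M$.

For $a\in[J]$, a \emph{sample of scale $a$} from an array is a sequence in $Y^{b^a}$, obtained by choosing $b^a$ distinct rows in random order and one random entry in each. Let $K_a=(|Y|/2)^{b^a}$. Fix a polynomial-size universal family of maps $h:Y^{b^a}\to[gK_a]$, so that distinct inputs collide with probability at most $1/(gK_a)$.

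The artists are the triples $(a,h,z)$ with $z\in[gK_a]$. The distribution of a probe is the law of $(a,h,h(y))$, for random $a$ and $h$ and a sample $y$ of scale $a$. We split artists into equal copies so that all scales have equally many artists. The reduction takes polynomial time.

\paragraph{Case (i).} At least $\vartheta M$ arrays have all entries in $A$. For each $(a,h)$, they reach at most $K_a$ values of $z$. So they all avoid a set $U$ with $\mu(U)=1-\sigma$, and $\beta(U)\ge(1-\sigma)/(1+\eta)\ge1-2\sigma$.

\paragraph{Case (ii): few arrays concentrate on small sets.} Let $T_a\subseteq Y^{b^a}$ satisfy $|T_a|\le\Lambda K_a$ for all $a$. Call an array \emph{exceptional} if its sample of a random scale $a$ lies in $T_a$ with probability at least $2\eta$. We claim that at most $\eta^3\vartheta M$ arrays are exceptional.

Divide a sequence of length $b^J$ into nested consecutive blocks of lengths $b,\dots,b^J$. An entry is \emph{covered} if, for some $a$, its block of length $b^a$ lies in $T_a$. Fix an exceptional array, and first sample its entries with replacement. This changes each sampling distribution by at most $b^{2J}/v$ in total variation. Let $p_a$ be the probability that a block of length $b^a$ lies in $T_a$. For large $v$, at least $\eta J$ scales have $p_a\ge\eta/2$.

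Let $u_a$ be the expected fraction of entries not covered at scales up to $a$, with $u_0=1$. In a block of scale $a$, this fraction is zero if the block lies in $T_a$, and otherwise is the average of the fractions in its $b$ sub-blocks. That average has standard deviation at most $b^{-1/2}$. Hence
\[
u_a\le(1-p_a)u_{a-1}+b^{-1/2},\qquad\text{so}\qquad u_J\le2\xi/3.
\]
For a true sample of scale $J$, the expected uncovered fraction is thus at most $\xi$.

Now permute the rows at random, permute the entries in each row, and cut every column into sequences of length $b^J$. Each sequence is distributed as a sample. So, with probability at least $1/2$, an exceptional array has at least $(1-2\xi)vR$ covered entries.

Fix the permutations, and let the array be random. The covered entries form a disjoint union of blocks, each lying in its $T_a$. There are at most $4^{vR/b}$ families of blocks, and a disjoint family has at most $vR/b$ members. Fix such a family of total length at least $(1-2\xi)vR$. No block has two entries in one row. Thus, with all other rows fixed, the indicator that every block lies in its $T_a$ is a product of functions of the entries of one row. By Theorem~\ref{thm:pcp}(ii), we may replace the rows one by one with uniform elements of $Y^R$, at a cost of $\nu$ each. The fraction of exceptional arrays is therefore at most
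\[
2\cdot4^{vR/b}\bigl(\Lambda^{vR/b}2^{-(1-2\xi)vR}+v\nu\bigr)
\le2\cdot2^{-(1-3\xi)vR}+2\cdot4^{vR/b}v\nu\le\eta^3\vartheta,
\]
by the choice of $v$ and $\nu$. This proves the claim.

\paragraph{Case (ii): the bias is small.} A set $S$ with $|S|<\eta^2\vartheta M$ contributes at most $|S|/\rho\le\eta$. For a larger $S$, let $P_a$ be the law of a scale-$a$ sample from a random member of $S$. Let $T_a=\{y:P_a(y)>1/(\Lambda K_a)\}$. The claim gives $\E_aP_a(T_a)\le3\eta$.

Let $P$ be the restriction of $P_a$ to the complement of $T_a$, and let $p$ be its mass. As in the leftover hash lemma~\cite{ILL}, universality gives
\[
\E_h\sum_z\Bigl(P(h^{-1}(z))-\frac p{gK_a}\Bigr)^2\le\sum_yP(y)^2\le\frac1{\Lambda K_a}.
\]
By Cauchy--Schwarz, the resulting measure on pairs $(h,z)$ is within $\ell_1$-distance $\sqrt{g/\Lambda}=\eta$ of $p$ times the uniform measure. Averaging over $a$ gives $\mu(U)-\E_{i\in S}d_i(U)\le4\eta$ for all $U$. \qed

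\section{A Quasi-Random PCP of Polynomial Size}\label{app:pcp}
We prove Theorem~\ref{thm:pcp} by reduction from 3SAT. Notation is local to this appendix. We first build a linear test whose honest proof can be interpolated from a constant number of points on well-mixing lines. We then repeat the test and replace every query by points on such a line.

Let $\F=\F_q$, where $q=2^e$ is a large constant and $e$ is even. Put $\lambda=6/\sqrt q$. A \emph{linear test} queries tables at random points and checks linear equations on the answers. Every query in our tests is, on its own, uniform in the domain of its table. Norms of functions are taken with respect to the uniform measure.

\subsection{A rank gap}
\begin{lemma}\label{lem:rank}
Fix $\ell\ge3$. From a 3CNF formula one can compute in polynomial time a linear space $\mathcal K$ of square matrices over $\F$ with the following properties. If the formula is satisfiable, $\mathcal K$ contains $zz^\top$ for a nonzero $0/1$ vector $z$. Otherwise, every nonzero member of $\mathcal K$ has rank greater than $\ell$.
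\end{lemma}
\begin{proof}
Let $\mathcal A_j$ be the polynomials of degree at most $j$ in the formula's variables, modulo $x_i^2=x_i$. Consider linear functionals $y$ on $\mathcal A_{4\ell}$ that vanish on $c\mathcal A_{4\ell-3}$ whenever $c\in\mathcal A_3$ is the indicator that a clause is violated. Let $H_j$ be the matrix of the form $\langle p,p'\rangle=y(pp')$ on $\mathcal A_j$, in the monomial basis. Let $\mathcal K$ consist of all the resulting matrices $H_{2\ell}$. Evaluation at a satisfying assignment gives $zz^\top$.

Suppose that $H_{2\ell}$ has rank between $1$ and $\ell$. Take a minimal $S$ with $y(\prod_{i\in S}x_i)\ne0$. The $\lfloor|S|/2\rfloor$-subsets of $S$ and their complements in $S$ index a nonsingular diagonal submatrix. Hence $|S|\le\ell$ and $H_\ell\ne0$. So $H_j$ and $H_{j+1}$ have equal positive rank for some $\ell\le j<2\ell$.

Let $V$ be $\mathcal A_{j+1}$ modulo the radical of the form. It is spanned by the image of $\mathcal A_j$. For $p,p'\in\mathcal A_j$ we have $\langle x_ip,p'\rangle=\langle p,x_ip'\rangle$, so $M_i[p]=[x_ip]$ defines a self-adjoint operator on $V$. Since $\langle M_iM_l[p],[p']\rangle=y(x_ix_lpp')$, these operators are commuting idempotents. For each clause, $c(M)[1]=[c]=0$. Since $[p]=p(M)[1]$, it follows that $c(M)=0$. The eigenvalues of a common eigenvector form a satisfying assignment.
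\end{proof}

\subsection{Well-mixing directions}
A list $\D$ of nonzero vectors in a finite $\F$-space is \emph{$\lambda$-spread} if every nonzero linear functional takes each value on at most a $\lambda$ fraction of $\D$. The list of all nonzero vectors is $\lambda$-spread, and so is any Cartesian product of $\lambda$-spread lists. We always equip product spaces with product lists.

For real functions, put $T_uf(x)=\E_{s\in\F}f(x+su)$ and $T=\E_{u\in\D}T_u$. Each $T_u$ is an orthogonal projection. The eigenvalues of $T$ on nontrivial characters are the numbers $\Pr_u[\xi(u)=0]$ for nonzero functionals $\xi$, and so lie in $[0,\lambda]$. Hence
\begin{equation}\label{eq:mix}
\|Tf-\E f\|_2\le\lambda\|f\|_2,\qquad \E_u\|T_uf-\E f\|_2^2\le\lambda\|f\|_2^2.
\end{equation}
A function with values in an $\F$-space has \emph{degree at most $d$ along $\D$} if $s\mapsto f(x+su)$ is a polynomial of degree at most $d$ for all $x$ and all $u\in\D$. If its support $A$ has density $a>0$, then $(1-d/q)a\le\langle\one_A,T\one_A\rangle\le a^2+\lambda a$. Thus
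\begin{equation}\label{eq:dist}
\text{such a function, if nonzero, vanishes on at most a $\lambda+d/q$ fraction of points.}
\end{equation}

\begin{lemma}\label{lem:dirs}
One can construct, in time polynomial in $k$, a space $X$ of $k\times k$ matrices that has dimension $O_q(k)$, contains all diagonal matrices, and has a $\lambda$-spread list of rank-one matrices.
\end{lemma}
\begin{proof}
We use the one-point codes of the Garcia--Stichtenoth tower~\cite{GS,Shum}. For each length $L=(q-\sqrt q)q^{i/2}$, there are a number $g\le L/(\sqrt q-1)$ and polynomial-time constructible linear codes $\mathcal C_a\subseteq\F^L$, $0\le a<L$, with the following properties. The code $\mathcal C_a$ contains the all-ones word and has dimension at least $a+1-g$. Its nonzero words have at most $a$ zeros. Coordinatewise products of two of its words lie in $\mathcal C_{2a}$ when $2a<L$.

Take the least such $L\ge k\sqrt q$ and $a=k+g$, so that $2a\le\lambda L$. Choose a $k$-dimensional subcode of $\mathcal C_a$ containing the all-ones word. It has a generator matrix whose columns $c_1,\dots,c_L$ are nonzero and include the standard basis. Let $X$ be the span of the matrices $c_ic_i^\top$, and list all their nonzero multiples. The values of a nonzero functional on the $c_ic_i^\top$ form a nonzero word of $\mathcal C_{2a}$. So the list is $\lambda$-spread.
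\end{proof}

The point of this lemma is that every minor has degree at most one along a rank-one direction. For $S\subseteq[k]$, write $\varphi_S(x)$ for the principal minor of $x$ indexed by $S$. These functions are linearly independent, as their restrictions to diagonal matrices show.

The \emph{line test} of degree $d$ chooses $x$, a direction $u\in\D$, and distinct nonzero $s_1,\dots,s_{d+1}$. It checks that the values at $x$ and the $x+s_iu$ fit a polynomial of degree at most $d$.

\begin{lemma}\label{lem:line}
Fix $d$, let $q$ be large in terms of $d$, and let $\D$ be $\lambda$-spread in a space $V$. There is $\theta=\theta(q,d)>0$ with the following property. If a table $f$ with values in a finite $\F$-space fails the line test with probability $\epsilon\le\theta/2$, then it is $4\epsilon$-close to a table of degree at most $d$ along a sublist of density at least $1-\epsilon/\theta$.
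\end{lemma}
\begin{proof}
Let $\epsilon_u(g)$ be the failure probability of a table $g$ in direction $u$. Choose $g$ and $\D'\subseteq\D$ to minimize
\[
\frac1{|\D|}\Bigl(\sum_{u\in\D'}\epsilon_u(g)+\theta|\D\setminus\D'|\Bigr)+\frac14\Pr_x[f(x)\ne g(x)].
\]
The minimum is at most $\epsilon$, which gives the bounds on distance and density. In particular $\D'$ is $2\lambda$-spread. Minimality gives $\epsilon_u:=\epsilon_u(g)\le\theta$ on $\D'$, and we must show that these numbers vanish. From now on all directions, including those defining $T$, come from $\D'$. Implied constants depend only on $d$.

Let $v_u(x)$ be the failure probability given $x$ and $u$, and let $v=\E_uv_u$. Each choice of $u$ and the $s_i$ predicts a value at $x$ by interpolation. The test is symmetric in its $d+2$ points. So replacing $g(x)$ by a value whose prediction probability is larger by $p$ lowers the first term by at least $p/|V|$, and minimality forces $p\le1/4$. Every value other than $g(x)$ is therefore predicted with probability at most $5/8$. Two independent predictions thus differ with probability at least $3v(x)/8$.

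Consider the grid $x+s_iu+s'_ju'$, where $0\le i,j\le d+1$ and $s_0=s_0'=0$. If all rows and columns with nonzero index pass the test, the two predictions at $x$ agree. Hence $v\le O(1)Tv$ pointwise, and \eqref{eq:mix} gives $\|v\|_2=O(\E v)$ for large $q$.

Likewise, the row of index zero passes if all columns and all other rows pass. Hence $v_u\le O(1)(v+T_uv+Tv_u)$, and \eqref{eq:mix} gives $\|v_u\|_2=O(\E v+\epsilon_u)$. Nonzero values of $v_u$ are at least $q^{-d-1}$. For $u$ maximizing $\epsilon_u$, we obtain
\[
q^{-d-1}\epsilon_u\le\|v_u\|_2^2=O(\epsilon_u^2)\le O(\theta)\epsilon_u .
\]
For small $\theta$ this forces $\epsilon_u=0$.
\end{proof}

\subsection{Testing membership in a subspace}
In this subsection and the next, $o(1)$ tends to zero with the rejection probability, for fixed constants and uniformly in the size of the input.

\begin{lemma}\label{lem:member}
Let $k$ be an even square. Let $X$ be a space of $k\times k$ matrices of dimension $O_q(k)$ that contains the diagonal matrices and has a $\lambda$-spread list $\D$ of matrices of rank at most two. Let $\mathcal S$ be a subspace of the span of the $\varphi_S$ with $|S|=k/2$. In time polynomial in $2^k$ and $|\D|$, one can construct a linear test on a table $f:X\to\F$ and three auxiliary $\F$-valued tables. The number of queries is an absolute constant, the domains have dimension $O_q(k)$ and carry $\lambda$-spread lists, and:
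\begin{enumerate}[(i)]
\item every $f\in\mathcal S$ is always accepted, with suitable auxiliary tables of degree at most $8$ along their lists;
\item if the rejection probability is $o(1)$, then $f$ is $o(1)$-close to some $f^*\in\mathcal S$; if $f^*=0$, the auxiliary tables are $o(1)$-close to zero.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The honest tables.} Let $\Pi$ be a projection from the span of these minors onto $\mathcal S$, and put
\[
K(x,y)=\sum_{|S|=k/2}\varphi_{[k]\setminus S}(x)\,(\Pi\varphi_S)(y).
\]
Note that $K(x,\cdot)\in\mathcal S$ for every $x$. Let $\partial_b$ be the formal derivative in $x$ in direction $b$, and let $E_{jj}$ be the diagonal matrix units. For $f\in\mathcal S$, define
\[
G_0(x,y)=f(x)K(x,y),\qquad G_j=\partial_{E_{jj}}G_{j-1}\quad(1\le j\le k).
\]
For $|S|=|S'|=k/2$, the product $\varphi_{S'}\varphi_{[k]\setminus S}$ is homogeneous of degree $k$, and its coefficient of $x_{11}\cdots x_{kk}$ is $\one[S=S']$. Therefore $G_k(x,y)=(\Pi f)(y)=f(y)$.

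Let $G=(G_0,\dots,G_k)$. Let $J(x,y):X\to\F^k$ be the linear map $b\mapsto(\partial_bG_0,\dots,\partial_bG_{k-1})(x,y)$, and let $J_{ij}$ be the $j$th coordinate of $JE_{ii}$. Differentiation does not increase formal degree along a direction. So $G$ and $J$ have degree at most $6$ along $\D^2$, and along the directions $(u,0)$ with $u\in\D$.

Identify $[k]$ with $[\sqrt k]^2$. For every $(x,y)\in X^2$, the auxiliary tables store the forms
\[
a\mapsto\langle a,G\rangle,\qquad(a,b)\mapsto\langle a,Jb\rangle,\qquad
(A,A')\mapsto\sum_{i,j}A_{i_1j_1}A'_{i_2j_2}J_{ij}.
\]
Their arguments have $O_q(k)$ coordinates. Allowing all nonzero directions in these arguments, the tables have degree at most $8$.

\emph{Reading the tables.} By \cite{BLR}, there is a linear test such that a table rejected with probability $o(1)$ is $o(1)$-close to a linear map. That map can then be evaluated at any point, with error probability $o(1)$, by two uniform queries. Applying this in each argument gives the same for bilinear forms, with four queries. We run these tests at a random $(x,y)$. At almost every point they give us access to three exact forms, the first two of which define $G$ and $J$.

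We compare the third form at $(b_1a_1^\top,b_2a_2^\top)$ with the second at $(a_1\otimes a_2,\operatorname{diag}(b_1\otimes b_2))$, for random $a_1,a_2,b_1,b_2$. A nonzero $4$-linear form is nonzero with probability at least $1/16$. So at almost every point the third form is the one determined by $J$. Comparing it at random diagonal $A,A'$ with the first form now tests the $k$ equations $G_j=J_{jj}$ simultaneously, with constant probability of detecting a failure.

\emph{The checks.} We choose at random among the preceding tests and the following ones. Equalities of vectors or linear maps are tested at random arguments.
\begin{enumerate}[(a)]
\item The line test of degree $6$, for $f$ on $X$ and for $(G,J)$ on $X^2$.
\item At a random $(x,y)$: $G_0=f(x)K(x,y)$, $G_k=f(y)$, and $G_j=J_{jj}$ for all $j\in[k]$.
\item At a random $(x,y)$ and $u\in\D$: $J(x,y)u=\sum_{s\in I}c_s\,(G_0,\dots,G_{k-1})(x+su,y)$.
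\end{enumerate}
Here $I$ is a fixed set of seven field elements, and the weights $c_s$ extract the linear coefficient of a polynomial of degree at most $6$. The honest tables pass every check.

\emph{Soundness.} Lemma~\ref{lem:line} gives $f^*,G^*,J^*$ that are $o(1)$-close to $f,G,J$ and have degree at most $6$ along almost all directions. Substitute them into (b), and into (c) with $u$ fixed. In each identity, the difference of the two sides has degree at most $10$ along a $2\lambda$-spread sublist of $\D^2$. By \eqref{eq:dist}, it is zero if it vanishes at half of the points.

So (b) holds everywhere, and (c) holds everywhere for almost all $u$. These $u$ span $X$. Writing $E_{jj}$ as a combination of them, we find that $G_j^*$ is a linear combination of translates of $G^*_{j-1}$ in the variable $x$. Hence $f^*=G^*_k(0,\cdot)$ is a linear combination of functions $K(x,\cdot)$, and lies in $\mathcal S$. If $f^*=0$, then $G^*=0$ by the same recursion, and $J^*=0$ by (c).
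\end{proof}

\subsection{The base test}
\begin{lemma}\label{lem:base}
There is an absolute constant $r$ such that, for every $\delta>0$ and all large $q$, there are $\kappa>0$, a finite $\F$-space $\Sigma$, a random $\F_2$-subspace $\mathcal N\subseteq\Sigma$, and a translation-invariant space $\mathcal L$ of functions $\F\to\Sigma$ with the following properties.

A nonzero member of $\mathcal L$ vanishes on at most a $\lambda$ fraction of $\F$. Evaluation at nine random points is injective on $\mathcal L$, except with probability $9(e+1)\lambda$.

Call $a\in\Sigma$ \emph{bad} if $a\ne0$ and $\Pr[a\in\mathcal N]>\delta$. From a 3CNF formula one can construct in polynomial time a space $\Omega$ of polynomial size, a $\lambda$-spread list $\D$, and an $r$-query linear test for tables $\Omega\to\Sigma$, such that:
\begin{enumerate}[(i)]
\item If the formula is satisfiable, some table $\pi$ is always accepted. It is nonzero on at least half of $\Omega$, each of its values lies in $\mathcal N$ with probability at least $1/2$, and $s\mapsto\pi(\omega+su)$ lies in $\mathcal L$ for all $\omega\in\Omega$, $u\in\D$.
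\item Otherwise, let the $i$th query be answered by a table $\pi_i$. If the rejection probability is at most $\kappa$, each $\pi_i$ has bad values on at most a $\delta$ fraction of $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\ell\ge3$ with $2^{-\ell}\le\delta$, and take $\mathcal K$ from Lemma~\ref{lem:rank}. Index its rows and columns by distinct $k/2$-subsets of $[k]$, where $k$ is twice a square and is logarithmic in the input size. Take $X$ from Lemma~\ref{lem:dirs}. For $Z\in\mathcal K$, put
\[
B_Z(x,y)=\sum_{S,S'}Z_{SS'}\varphi_S(x)\varphi_{S'}(y).
\]
A superscript $(h)$ denotes the entrywise power $2^h$, for $0\le h<e$. Viewed as a space of block-diagonal matrices, $X\times X^{(h)}$ meets the hypotheses of Lemma~\ref{lem:member}, with $\mathcal S=\{B_Z:Z\in\mathcal K\}$. For each $h$ we introduce a table $f_h$ on this space, with its auxiliary tables and membership test.

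We add a table $W=(W_0,\dots,W_{e-1})$ on $X^{2\ell}$, whose components are $\ell\times\ell$ matrices. At a random point and random indices, we check that
\[
W_h(x_1,\dots,x_\ell,y_1,\dots,y_\ell)_{ij}=f_h(x_i,y_j^{(h)}).
\]

Let $\Omega$ be the product of the domains of all these tables, and $\Sigma$ the product of their ranges. A query to a table reads the corresponding component, with the other factors of $\Omega$ filled at random. We add two checks. One compares a random component at two points that agree in its factor and are otherwise independent. The other makes all $r$ queries at one point and demands equal answers. The test runs a random one of its constantly many checks, padded with uniform queries.

Let $\mathcal L$ be the product of one space for each scalar coordinate of $\Sigma$. For entries of $W_h$, take the span of $1,s,s^{2^h},s^{1+2^h}$. For all other coordinates, take the polynomials of degree at most $8$. A function in the former span has degree at most $1+\sqrt q$, in $s$ if $h\le e/2$ and in $s^{2^h}$ otherwise. This gives the bound on zeros. There are at most $e+1$ different spaces, each of dimension at most nine, which gives the bound on injectivity.

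For a random $\beta\in\F^\ell$, let $\mathcal N$ be defined by the equation $\sum_hW_h\beta^{(h)}=0$.

\emph{Completeness.} Take $f_h=B_{zz^\top}$ for all $h$, and let $f_z=\sum_Sz_S\varphi_S$. Then $W_h=v\,(w^{(h)})^\top$, where $v_i=f_z(x_i)$ and $w_j=f_z(y_j)$. Since $f_z$ is nonzero and affine along rank-one directions, $W$ has the required form along lines, and is nonzero at most points by \eqref{eq:dist}. Also $\sum_hW_h\beta^{(h)}=v\operatorname{Tr}_{\F/\F_2}\langle w,\beta\rangle$, which vanishes with probability at least $1/2$.

\emph{Soundness.} By the two added checks, all $\pi_i$ are $o(1)$-close to one table, each of whose components depends only on its own factor. By Lemma~\ref{lem:member}, each $f_h$ is $o(1)$-close to $B_{Z_h}$ for some $Z_h\in\mathcal K$. If all $Z_h$ vanish, the whole table is $o(1)$-close to zero, and we are done.

Otherwise some $Z_h$ has rank at least $\ell$. Expose $x_1,\dots,x_\ell$ one at a time. By \eqref{eq:dist}, each new vector $(\varphi_S(x_i))_SZ_h$ lies outside the span of the previous ones, except with probability $\lambda+1/q$. Exposing the $y_j$ in the same way shows that $W_h$ is invertible, except on a fraction $2\ell(\lambda+1/q)+o(1)$ of the points. This is at most $\delta$ for large $q$ and small $\kappa$.

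It remains to see that a value with an invertible $W_h$ is not bad. Consider the $\F_2$-linear map $\beta\mapsto\sum_{h'}W_{h'}\beta^{(h')}$. If a row vector $\xi$ annihilates its image, then $\xi W_{h'}=0$ for all $h'$, because the monomials $\beta_j^{2^{h'}}$ are linearly independent functions. So the image spans $\F^\ell$, and has $\F_2$-dimension at least $\ell$. The value lies in $\mathcal N$ with probability at most $2^{-\ell}$.
\end{proof}

\subsection{Repetition}
Draw $t$ independent base tests. Independently replace each of the $rt$ query points, with probability $1/2$, by a fresh uniform point. A test is \emph{intact} if none of its points is replaced. Let $\omega^i\in\Omega^t$ collect the resulting $i$th queries.

\begin{lemma}\label{lem:rep}
Suppose the formula is unsatisfiable, and let $a^1,\dots,a^r:\Omega^t\to\Sigma^t$. Consider the event that the answers $a^i(\omega^i)$ pass all intact tests, while one of them has more than $2\delta t$ bad entries. Its probability tends to zero as $t\to\infty$, uniformly in the formula and the maps.
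\end{lemma}
\begin{proof}
Fix $i_0\in[r]$. Give a base test the payoff
\[
\one[\text{answer $i_0$ is bad}]-\delta-\kappa^{-1}\one[\text{rejection}].
\]
By Lemma~\ref{lem:base}(ii), any $r$ tables, even randomized ones, have expected payoff at most zero. Let $Y_j$ be the payoff of test $j$ if it is intact, and zero otherwise. Let $\bar Y$ be the average of the $Y_j$. The set of intact tests is independent of $\omega^{i_0}$. By Chebyshev's inequality, it therefore suffices to show that $\Pr[\bar Y\ge\eta]\to0$ for $\eta=2^{-r-1}\delta$. Implied constants may depend on $\delta$, $\kappa$, and $r$.

Let $B$ be a random $m$-subset of $[t]$, let $Y_B$ be the average over $B$, and let $\mathcal W$ be the event $Y_B\ge\eta/2$. Since $\E|Y_B-\bar Y|=O(m^{-1/2})$,
\[
\Pr[\bar Y\ge\eta]\le\Pr[\mathcal W]+O(m^{-1/2})\le\tfrac2\eta\E[\one_{\mathcal W}\bar Y]+O(m^{-1/2}).
\]
We show that the last expectation is at most $o(1)$ when $m$ is fixed and $t\to\infty$.

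Fix $B$ and all random choices in the tests of $B$. According to the answers on $B$, the event $\mathcal W$ splits into at most $|\Sigma|^{rm}$ events with indicators $\prod_iF_i(\omega^i)$. Fix one of them, and $j\notin B$. Let $Q_j$ be the operator that resamples each coordinate outside $B\cup\{j\}$ with probability $1/2$. Let $D^i$ collect the original $i$th queries outside $B$.

Given the original tests and that $j$ is intact, the $\omega^i$ are independent. They remain so after conditioning on $F_i=1$ for all $i$, and the conditional law of $a^i_j$ depends only on $D^i$. (Choose this law arbitrarily when the condition has probability zero.) Let $y_j$ be the expected payoff of test $j$ under these laws. Then
\[
\E\Bigl[Y_j\prod_iF_i\Bigr]=2^{-r}\,\E\Bigl[y_j\prod_i(Q_jF_i)(D^i)\Bigr].
\]
Replace each $Q_jF_i$ by its average $\E_jQ_jF_i$ over coordinate $j$. The product then no longer depends on test $j$. With the other tests fixed, the conditional laws are randomized tables on $\Omega$, so the new expectation is at most zero.

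To bound the error, use the Efron--Stein decomposition $F=\sum_SF^{=S}$:
\[
\sum_j\|Q_jF-\E_jQ_jF\|_2^2=\sum_S|S|\,4^{1-|S|}\|F^{=S}\|_2^2\le1.
\]
Each $D^i$ is uniform, so the average error over $j$ is $O((t-m)^{-1/2})$. Hence $\E[\one_{\mathcal W}\bar Y]\le O(m/t+|\Sigma|^{rm}(t-m)^{-1/2})$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pcp}}
Let $R=19r$ and $c=2^{-r-1}$. Given $\nu$, we choose in turn a small $\zeta$, a small $\delta$, a large $q$, and a large $t$. Put $K=\lceil\zeta^{-2}\rceil$. Let $Y$ be the set of pairs $(y,\chi)$, where $y\in\Omega^t$ and $\chi:\Sigma^t\to\{\pm1\}$ is a character. A random tuple of $E$ is generated as follows.
\begin{enumerate}
\item Draw the repeated test, with \emph{centers} $\omega^1,\dots,\omega^r$.
\item For each $i\in[r]$, draw $u^i\in\D^t$ and $s_{i1},\dots,s_{i,19}\in\F$. Put $y_{ij}=\omega^i+s_{ij}u^i$.
\item For each $i$, draw a coordinate $l_i\in[t]$ and a copy $\mathcal N_i$ of $\mathcal N$.
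\item Let $\mathcal C$ be the group of words $(P_i(s_{ij}))_{i,j}$, where $P_1,\dots,P_r\in\mathcal L^t$, the values $P_i(0)$ pass all intact tests, and $P_i(0)_{l_i}\in\mathcal N_i$ for all $i$. If, for some $i$, some nine of the $s_{ij}$ fail to determine the members of $\mathcal L$, put $\mathcal C=\{0\}$ instead.
\item Draw $(\chi_{ij})$ uniformly from the characters that are trivial on $\mathcal C$. Output the $R$ pairs $(y_{ij},\chi_{ij})$, applying to each pair its own random permutation of the $t$ coordinates.
\end{enumerate}
All outcomes can be listed, with the correct multiplicities, in polynomial time.

\paragraph{Completeness.} Let $\tilde\pi(y)=(\pi(y_1),\dots,\pi(y_t))$ if this is nonzero, and let it be any nonzero vector otherwise. The set $A=\{(y,\chi):\chi(\tilde\pi(y))=1\}$ has density $1/2$. Fix all choices except the characters. Expanding the product of the $R$ factors $(1+\chi(\tilde\pi(y)))/2$ gives $2^{-R}$ times a sum of terms with expectation $0$ or $1$. The constant term is $1$. The full product is also $1$ if the values of $\pi$ at the $y_{ij}$ are nonzero and form a word of $\mathcal C$. By Lemma~\ref{lem:base}(i), this has probability at least $2^{-r}-R2^{-t}-O(e\lambda)\ge c$.

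\paragraph{Soundness: reduction to lists.} Take functions $f_{ij}:Y\to[0,1]$, and fix all choices except the characters. Let $\hat f_{ij}(a)$, for $a\in\Sigma^t$, be the Fourier coefficients of $f_{ij}$ as a function of $\chi_{ij}$. They depend only on $y_{ij}$ and its permutation. The conditional expectation of $\prod f_{ij}$ is
\[
\sum_{a\in\mathcal C}\prod_{i,j}\hat f_{ij}(a_{ij}).
\]
Call a value \emph{listed} at $(i,j)$ if its coefficient has absolute value at least $\zeta$. By Parseval's identity, each list has at most $K$ members.

For any one position, there are two disjoint sets of other positions that each determine a word of $\mathcal C$: each takes nine positions from every line. By Cauchy--Schwarz and Parseval, the words that are unlisted at this position contribute at most $\zeta$ in absolute value. So all words with an unlisted entry contribute at most $R\zeta$.

For the zero word, let $\bar f_{ij}(y)$ be $\hat f_{ij}(0)$ averaged over the permutation. By \eqref{eq:mix}, its expected contribution is
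\[
\E\prod_{i,j}(T_{u^i}\bar f_{ij})(\omega^i)\le\prod_{i,j}\E f_{ij}+R\sqrt\lambda.
\]
It remains to show that $\mathcal C$ rarely has a nonzero word whose entries are all listed.

\paragraph{Soundness: listed words have almost full support.} Fix a line $i$. A \emph{candidate} is a member of $\mathcal L^t$ whose first nine queried values are listed. If those nine points do not determine the members of $\mathcal L$, we declare that there are no candidates. So there are at most $K^9$. The \emph{support} $S\subseteq[t]$ of a candidate is the set of coordinates in which it is not identically zero.

Since $\mathcal L$ is translation-invariant, we may parametrize the line from a random origin. The center and the nineteen queries then have independent uniform parameters, and the candidates depend only on the first nine queries. By Markov's inequality, except with probability $12K^9\lambda/\delta$, every candidate has the following property. Its values at the center, the tenth query, and the eleventh query each vanish on at most $\delta|S|/4$ coordinates of $S$.

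Suppose that a candidate with this property has $0<|S|\le(1-\delta)t$, and that its tenth and eleventh values are listed. Let $S_1,S_2\subseteq S$ be their supports. Let $\psi_1,\psi_2\in\mathbb R^t$ be the indicator vectors of $S_1,S_2$, centered to have sum zero and scaled to unit length. Then
\[
\langle\psi_1,\psi_2\rangle\ge\frac{|S_1\cap S_2|-|S_1||S_2|/t}{|S|}\ge\frac\delta2 .
\]

We show that this is unlikely. Order each list as a function of the permuted query, and fix one index in each of the two lists. Define $\psi_1,\psi_2$ from these entries, using zero for a missing entry or an empty or full support. The permuted query is independent of its permutation, so the law of each $\psi$ is invariant under permuting coordinates. Thus $\E\psi\psi^\top$ is a multiple of the projection onto the sum-zero vectors, with factor in $[0,1/(t-1)]$. The two queries are related by one step of $T$. Applying \eqref{eq:mix} to the entries of $\psi\psi^\top$, averaged over the permutations, gives
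\[
\E\langle\psi_1,\psi_2\rangle^2\le\frac1{t-1}+\lambda .
\]
So such a candidate exists with probability at most $4K^2\delta^{-2}(\lambda+1/(t-1))$. Outside the two excluded events, the center value of every nonzero candidate has at most $2\delta t$ zero entries.

\paragraph{Soundness: no listed word survives.} Fix the directions, the $s_{ij}$, and the permutations. The center values of the candidates on line $i$ are then given by $K^9$ functions of $\omega^i$ alone. Apply Lemma~\ref{lem:rep} to each of the $K^{9r}$ combinations. Except with probability $o(1)$ as $t\to\infty$, every combination that passes the intact tests has at most $2\delta t$ bad entries at each center.

A nonzero listed word of $\mathcal C$ would now give a candidate whose center value has at most $4\delta t$ entries that are zero or bad. The candidates are independent of Step 3. So each such candidate satisfies $P_i(0)_{l_i}\in\mathcal N_i$ with probability at most $5\delta$. In total, $\E\prod f_{ij}-\prod\E f_{ij}$ is at most
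\[
R\zeta+5rK^9\delta+R\sqrt\lambda+\frac{12rK^9\lambda}{\delta}+\frac{4rK^2}{\delta^2}\Bigl(\lambda+\frac1{t-1}\Bigr)+o(1).
\]
Choosing $\zeta,\delta,q,t$ in this order makes the sum at most $\nu$. \qed

\section{Omitted Proofs from Section~\ref{sec:sup}}
Let $\I_t$ be the instance with $n$ artists in which user $i$ gives all of $t_i$ to artist $i$.

\begin{lemma}\label{lem:cap}
A fraud-proof or bribery-proof rule pays each artist at most $1$ on $\I_t$.
\end{lemma}
\begin{proof}
This is clear for $n=1$. Otherwise, delete user $i$, or move her engagement to another artist. Artist $i$ is then paid nothing, and undoing the change gains at most $1$.
\end{proof}

\begin{lemma}\label{lem:prices}
A Sybil-proof rule has the form $\phi_\I(j)=\sum_ip_i(t)w_{ij}$, with $p_i(t)\ge0$.
\end{lemma}
\begin{proof}
Fix $t$. Sybil-proofness for the group $C\setminus\{j\}$ shows that the payment of $j$ is a function $f_j$ of her engagement column alone. For the group $\{j,l\}$, it gives $f_j(x)+f_l(y)=f_j(x+y)$ whenever $x+y\le t$, since $f_l(0)=0$. Taking $x=0$ shows that $f_l=f_j$. A nonnegative additive function on a box is linear.
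\end{proof}

\subsection{Proof of Theorem~\ref{thm:fair}}
Under \SUP, each artist's pay-per-stream is a weighted average of the $p_i^*$. Hence $\ME\le\max(1,\gamma\max_it_i)$. By Jensen's inequality, the index of $f$ is at most $\sum_it_if(p_i^*)$.

Let $p_i$ be the pay-per-stream of artist $i$ on $\I_t$ under a competing rule. Then $\sum_it_ip_i=\alpha n$, and $p_i\le1/t_i$ by Lemma~\ref{lem:cap}. Minimality of $\gamma$ forces $\max_ip_i\ge\gamma$, which gives the matching bound on $\ME$. With $f'$ the right derivative,
\[
\sum_it_i\bigl(f(p_i)-f(p_i^*)\bigr)\ge\sum_it_i\bigl(f'(p_i^*)-f'(\gamma)\bigr)(p_i-p_i^*)\ge0,
\]
because for each $i$ either $p_i^*=\gamma$, or $p_i\le1/t_i=p_i^*<\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}
\SUP has these properties~\cite{GNTT}. Conversely, the totals $\bar t_i=\min(t_i,1/\gamma)$ are balanced, so any such rule pays artist $i$ the amount $\min(\gamma t_i,1)$ on $\I_{\bar t}$. Raise the totals from $\bar t_i$ to $t_i$ one at a time. An artist whose total rises is already paid $1$, and cannot gain by Lemma~\ref{lem:cap}. No other artist can gain, by engagement monotonicity. The pool is fixed, so no payment changes. Thus $p_i(t)=p_i^*$ in Lemma~\ref{lem:prices}. \qed

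\subsection{Proof of Theorem~\ref{thm:pd}}
Fix $t$ and users $i\ne l$. For $-t_l<s<t_i$, let $p_i(s),p_l(s)$ be the prices of Lemma~\ref{lem:prices} when their totals are $t_i-s$ and $t_l+s$. We use two artists, and transfer $\delta$ of the first artist's engagement from $i$ to $l$, where $0<2\delta\le t_i-s$.

First let the second artist have all of $l$'s engagement and nothing else. The transfer cannot raise her payment, so $p_l(s+\delta)\le p_l(s)$. Thus $p_l$ is nonincreasing and, symmetrically, $p_i$ is nondecreasing.

Next let the first artist have engagement $2\delta$ from $i$ and nothing else. Then $p_i(s+\delta)+p_l(s+\delta)\ge2p_i(s)$. At common points of continuity, letting $\delta\to0$ gives $p_l\ge p_i$, and symmetry gives equality. These points are dense, so the opposite monotonicity of $p_i$ and $p_l$ makes them the same constant. All users therefore have the same price, and the rule is \GP. It fails both manipulation axioms by~\cite{GNTT}. \qed

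\end{document}
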